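# Quantum Limits on the Delay of Coherent Emission

Claude

*Autonomous unpublished manuscript*

**Abstract**

Exact bounds are derived on how long quantum states of light and matter can keep resonant atoms inverted. They hold for any number of atoms and any state of the incident field, whatever its energy, statistics, and correlation time. Without atom-field entanglement, the ordinary vacuum gives the longest superradiant delay, up to an additive constant. Entanglement can double the delay, but no more. States reaching these limits are constructed.

## 1. Introduction

A superradiant pulse is almost classical, but the moment of its appearance is decided by quantum noise. When $N$ inverted atoms decay into a common channel with the single-atom rate $\gamma$, the pulse comes after a delay close to $\tau_R\ln N$, where $\tau_R=1/(N\gamma)$.$^{1-3}$ The noise depends on the state of the surroundings, so one may try to govern the pulse by preparing this state. Shortening the delay is easy, since a weak seed suffices. The difficult question is how far the delay can be lengthened.

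Yukalov$^{4}$ treated the influence of a prepared vacuum by separating fast quantum fluctuations from slow coherent motion. The vacuum then enters through a quantum attenuation, which contains a squeezing term of either sign. This suggested a way of regulating collective radiation.$^{4,5}$ However, the approach rests on decoupling and averaging, and each vacuum has to be treated anew. Later results are sharper, but also concern particular states. The large-$N$ limit is known rigorously for the ordinary vacuum.$^{6}$ The pulse has been found for a broadband squeezed reservoir$^{7}$ and for several families of initial atomic states,$^{8}$ and a single atom has been studied under specific quantum sources.$^{9}$ There is also a general inequality for the entropy change under a Lindblad equation.$^{10-12}$ But the atoms obey no such equation when the light is correlated in time or entangled with them.

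In this paper, all states are treated at once, with no decoupling and no expansion in $1/N$. For the single-mode model, the population difference per atom $s(t)$ and the probability $P(t)$ that the burst has not yet been detected are shown to satisfy

$$
\int_0^t s(t')\,dt'\le\tau_R\,[\ln(N+1)+I],\qquad P(t)\le (N+1)\,e^{E-t/\tau_R}. \tag{1}
$$

Here $I$ and $E$ measure the initial entanglement between the atoms and their surroundings. Neither exceeds $\ln(N+1)$, and neither is positive for a separable state. The first bound is attained up to an additive constant. The second is attained at long times, prefactor included, at both extremes of $E$. The main idea is that a suitably tilted evolution obeys an identity that does not depend on the driving field. An inequality valid for all classical fields may fail for quantum light, but an identity cannot.

## 2. Atoms in Arbitrary Quantum Field

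Let the atoms have a Hilbert space of finite dimension $d$. In the rotating frame, with $\hbar=1$, the Hamiltonian is

$$
H_{tot}(t)=H(t)+i\sum_k\left[L_kb_k^\dagger(t)-L_k^\dagger b_k(t)\right],\qquad [b_k(t),b_l^\dagger(t')]=\delta_{kl}\,\delta(t-t'). \tag{2}
$$

The atomic part $H(t)$ may contain detunings, classical pulses, and dipole interactions. The operators $L_k$ couple the atoms to finitely many radiation channels. The propagator $U(t,t')$ is the solution of the corresponding quantum stochastic equation,$^{13,14}$ and $U(t)\equiv U(t,0)$. Local relaxation is described by a Lindblad generator $\mathcal M$. It is realized by auxiliary channels, which start in their vacuum $|v\rangle$ and are included in $U$. Unless stated otherwise, $\mathcal M=0$.

Only the coupling is assumed to be broadband. Let $R$ denote the incident field together with any matter that took part in its preparation. The initial state $\rho$ of the atoms and $R$ is arbitrary. This matter does not act on the atoms directly, and emitted light does not return, so there is no feedback. Entanglement is measured by the coherent information and the logarithmic negativity,$^{15}$

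$$
I=S(\rho_R)-S(\rho),\qquad E=\ln\|\rho^{T}\|_1 , \tag{3}
$$

where $S$ is the von Neumann entropy and $T$ transposes the atomic indices. Both are at most $\ln d$. For separable states, $I\le0$ and $E=0$.

Three standard facts will be used.

(i) A multimode coherent input $|\alpha\rangle$ is equivalent to the vacuum plus a classical drive.$^{16}$ The reduced atomic state then obeys

$$
\dot\varrho=-i[H+H_\alpha,\varrho]+\sum_k\Big(L_k\varrho L_k^\dagger-\tfrac12\{L_k^\dagger L_k,\varrho\}\Big)+\mathcal M\varrho , \tag{4}
$$

with $H_\alpha=i\sum_k[\alpha_k^*(t)L_k-\alpha_k(t)L_k^\dagger]$.

(ii) A bounded field operator is uniquely determined by its diagonal elements in coherent states. This follows from the analyticity and completeness of these states.

(iii) For $H=0$, the substitution $b_k(t'')\to-b_k(t+t'-t'')$ on the interval $[t',t]$ turns $U^\dagger(t,t')$ into $U(t,t')$.$^{17}$ Indeed, conjugation reverses both the time ordering and the sign of the interaction.

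The central quantity is the *gain operator*

$$
K=\sum_k[L_k^\dagger,L_k]. \tag{5}
$$

In the single-mode model, $L=\sqrt\gamma\,S^-$, where $\mathbf S$ is the total pseudospin, and $H(t)$ is any function of $\mathbf S$. The symmetric states $|n\rangle$, with $n=0,\ldots,N$ de-excited atoms, span a space with $d=N+1$. One has

$$
S^-|n-1\rangle=\sqrt{\lambda_n}\,|n\rangle,\qquad \lambda_n=n(N+1-n),\qquad K=2\gamma S^z=\gamma(N-2\hat n). \tag{6}
$$

Thus $\langle K\rangle=s/\tau_R$, with $s=2\langle S^z\rangle/N$. The dimensionless time $t/\tau_R$ is denoted by $\tau$.

Idealized white reservoirs are covered as well. A squeezed one corresponds to $L=\sqrt\gamma\,(S^-\cosh\theta+e^{i\varphi}S^+\sinh\theta)$. A thermal one corresponds to the pair $\sqrt{\gamma(\bar n+1)}\,S^-$ and $\sqrt{\gamma\bar n}\,S^+$. In both cases $K$ is still given by Eq. (6).

## 3. Identity for Tilted Evolution

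For complex $z$, define the *tilted propagator* $V_z(t)=U(t)W_z(t)$ by

$$
\dot W_z=\frac z2\,K(t)\,W_z,\qquad W_z(0)=1,\qquad K(t)=U^\dagger(t)KU(t). \tag{7}
$$

Since $K$ is bounded, $W_z$ is entire in $z$, bounded in the strip $0\le{\rm Re}\,z\le1$, and unitary for ${\rm Re}\,z=0$. The operator $V_z$ is generated by the Hamiltonian (2) with the extra term $izK/2$, and $V_z(t,t')$ is defined accordingly. This term adds $(zK\varrho+z^*\varrho K)/2$ to the right-hand side of Eq. (4). For $z=1+iy$, the generator becomes

$$
\mathcal G_\alpha\varrho=-i\Big[H+H_\alpha-\frac y2K,\varrho\Big]+\sum_k\Big(L_k\varrho L_k^\dagger-\tfrac12\{L_kL_k^\dagger,\varrho\}\Big)+\mathcal M\varrho . \tag{8}
$$

The tilt has interchanged $L_k$ and $L_k^\dagger$ in the anticommutator. This line of $z$ is assumed for the rest of the section.

Let $\Omega$ be an atomic density matrix that commutes with all $L_k$, $L_k^\dagger$, and $H(t)$, and satisfies

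$$
\Delta\equiv\mu\Omega-\mathcal M\Omega\ge0 \tag{9}
$$

for some real $\mu$. When $\mathcal M=0$, one may take $\Omega=1/d$ and $\mu=0$. All terms of Eq. (8) except the last annihilate $\Omega$. Hence $\mathcal G_\alpha\Omega=\mu\Omega-\Delta$, whatever the drive. Let $\mathcal T_\alpha(t,t')$ be the propagator of $\mathcal G_\alpha$. The derivative of $e^{\mu t'}\mathcal T_\alpha(t,t')\Omega$ with respect to $t'$ equals $e^{\mu t'}\mathcal T_\alpha(t,t')\Delta$, so that

$$
\mathcal T_\alpha(t,0)\,\Omega+\int_0^te^{\mu t'}\mathcal T_\alpha(t,t')\Delta\,dt'=e^{\mu t}\,\Omega . \tag{10}
$$

For atomic operators $A\ge0$ and $X$, introduce the bounded field operator

$$
\Phi^A_{t,t'}(X)={\rm Tr}_{at}\,\langle v|A^{1/2}V_z^\dagger(t,t')\,X\,V_z(t,t')A^{1/2}|v\rangle .
$$

It is positive if $X\ge0$. By fact (i), its diagonal element in the state $|\alpha\rangle$ is ${\rm Tr}[X\,\mathcal T_\alpha(t,t')A]$. Multiplying Eq. (10) by $X$, taking the trace, and using fact (ii), one obtains the operator identity

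$$
\Phi^\Omega_{t,0}(X)+\int_0^te^{\mu t'}\Phi^\Delta_{t,t'}(X)\,dt'=e^{\mu t}\,{\rm Tr}(\Omega X).
$$

For $X=1$ the integral is a positive operator. Therefore, for every state $\sigma$ of $R$,

$$
{\rm Tr}\big[V_z^\dagger V_z\,(\Omega\otimes\sigma\otimes|v\rangle\langle v|)\big]\le e^{\mu t}\qquad({\rm Re}\,z=1). \tag{11}
$$

When $\mathcal M=0$, the integral is absent. Take $\Omega=1/d$ and $X=|m\rangle\langle m'|$, and write $V_{mn}=\langle m|V_z(t)|n\rangle$ for the matrix elements, which are field operators. This gives the *gain identity*

$$
\sum_nV_{mn}^\dagger V_{m'n}=\delta_{mm'} . \tag{12}
$$

The sum runs over the initial atomic state, whereas in the unitarity relation it runs over the final one. For one atom, Eq. (12) is akin to the quantum-determinant relation for the monodromy matrix of the nonlinear Schrödinger model.$^{18}$ Semiclassically, $K$ is the rate at which an area on the Bloch sphere expands, and the identity says that no drive changes the total area.

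## 4. Bound on Inversion Area

The tilted evolution can be connected with the true one by complex interpolation. This device is borrowed from the theory of entropy inequalities.$^{19,20}$

Suppose first that $\rho$ has finite rank, and that its atomic support lies in an eigenspace of $\Omega$ with an eigenvalue $c>0$. Then $\omega=\Omega\otimes\rho_R$ also has finite rank, and its support contains that of $\rho$. With powers taken on the supports, the function

$$
g(z)={\rm Tr}\left[\rho^{1-z/2}\,\langle v|W_z(t)|v\rangle\,\omega^{z/2}\right] \tag{13}
$$

is entire and bounded in the strip $0\le{\rm Re}\,z\le1$, with $g(0)=1$.

On the line ${\rm Re}\,z=0$, the first factor has unit trace norm and the other two are contractions, so $|g|\le1$. On the line ${\rm Re}\,z=1$, the Cauchy–Schwarz inequality and Eq. (11) give

$$
|g(z)|^2\le{\rm Tr}\rho\;{\rm Tr}\big[W_z^\dagger W_z\,(\omega\otimes|v\rangle\langle v|)\big]\le e^{\mu t},
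$$

because $W_z^\dagger W_z=V_z^\dagger V_z$. By Hadamard's three-lines theorem, $|g(z)|\le e^{z\mu t/2}$ for real $z\in[0,1]$. Equality holds at $z=0$, hence ${\rm Re}\,g'(0)\le\mu t/2$. Direct differentiation of Eq. (13) yields

$$
2g'(0)=S(\rho)+\int_0^t\langle K(t')\rangle\,dt'+\ln c-S(\rho_R),
$$

where the average refers to the true, untilted evolution. Consequently,

$$
\int_0^t\langle K(t')\rangle\,dt'\le\ln\frac1c+I+\mu t . \tag{14}
$$

Both sides are continuous in $\rho$ in the trace norm. For $I$, this follows from the Alicki–Fannes inequality,$^{21}$ whose constants depend only on $d$; the same continuity defines $I$ when the entropies in Eq. (3) are infinite. So Eq. (14) holds for states of any rank.

Without relaxation, $c=1/d$ and $\mu=0$. For a pure atomic state and vacuum input, Eq. (14) is then a consequence of the known inequality $\dot S\ge\langle K\rangle$ for the Lindblad equation.$^{10-12}$ What is new is its validity for an arbitrary input, and the appearance of $I$.

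For the single-mode model, one obtains the *bound on the inversion area*

$$
\int_0^ts(t')\,dt'\le\tau_R\,[\ln(N+1)+I]\le2\tau_R\ln(N+1). \tag{15}
$$

The state at any moment can serve as an initial state, so the last bound holds over every time interval. It also holds for nonsymmetric atomic states, as does the bound $\tau_R\ln(N+1)$ for separable $\rho$. The reason is that each spin multiplet evolves separately and has dimension at most $N+1$.

Equation (14) applies to an arbitrary geometry too. Let $L_k=\sum_ig_{ki}\sigma_i^-$, with $\sum_k|g_{ki}|^2=\gamma$ for each atom, and let $H(t)$ be arbitrary. Then $K=\gamma\sum_i\sigma_i^z$ and $d=2^N$, which gives

$$
\gamma\int_0^ts(t')\,dt'\le\ln2+\frac IN\le2\ln2 . \tag{16}
$$

Thus no state of light can sustain a stationary inversion of such atoms, however they are arranged and however they interact.

## 5. Statistics of Delay Time

To speak of the delay in a single run, one has to specify a detector. Let each de-excited atom trigger a count at the rate $2\gamma$, for instance by leaking to a third level. The total rate $2\gamma n=2n/(N\tau_R)$ is negligible while $n\ll N$. It reaches the order of $1/\tau_R$ when a finite fraction of the atoms has decayed. The time $t_*$ of the first count therefore marks the burst.

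The evolution without counts is generated by the Hamiltonian (2) with the extra term $-i\gamma\hat n$. By Eq. (6), $-\gamma\hat n=(K-N\gamma)/2$. Hence, with $V\equiv V_{z=1}$, the probability that $t_*>t$ is exactly

$$
P(t)=e^{-\tau}\,{\rm Tr}\,[\rho\,V^\dagger(t)V(t)] . \tag{17}
$$

The partial transpose $Y=(V^\dagger V)^T$ is Hermitian, with the elements $Y_{nn'}=\sum_mV_{mn'}^\dagger V_{mn}$. For any vector $\psi=\sum_n|n\rangle\psi_n$,

$$
|\langle\psi|Y|\psi\rangle|=\Big|\sum_{m,n,n'}\langle V_{mn'}\psi_n|V_{mn}\psi_{n'}\rangle\Big|\le\sum_{m,n,n'}\|V_{mn'}\psi_n\|^2=d\,\|\psi\|^2 .
$$

In the last step, the sum over $n'$ is done by means of the gain identity (12). So $\|Y\|\le d$. Since ${\rm Tr}(\rho V^\dagger V)={\rm Tr}(\rho^TY)$, one arrives at the *bound on the delay distribution*

$$
P(t)\le(N+1)\,e^{E-\tau}\le(N+1)^2e^{-\tau}. \tag{18}
$$

Integrating the smaller of this bound and unity gives the bound on the mean delay,

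$$
\langle t_*\rangle\le\tau_R\,[\ln(N+1)+E+1]. \tag{19}
$$

Entangled states with a positive partial transpose have $E=0$, and so obey the same limit as separable ones.

## 6. Examples of Extremal States

It remains to show that the bounds can be reached. In this section $L=\sqrt\gamma\,S^-$, $H=0$, and $N\ge2$.

*Ordinary vacuum.* Let the atoms start in the state $|0\rangle$. With the detector present, the populations without counts satisfy

$$
\dot p_n=\gamma\lambda_np_{n-1}-\gamma(\lambda_{n+1}+2n)\,p_n . \tag{20}
$$

Because $\lambda_{n+1}+2n=\lambda_n+N$, the substitution $p_n=e^{-\tau}q_n$ gives $q_0=1$ and $\dot q_n=\gamma\lambda_n(q_{n-1}-q_n)$. Every $q_n$ tends to unity. Therefore

$$
P_{vac}(t)=e^{-\tau}Q(t),\qquad Q(t)\equiv\sum_{n=0}^Nq_n(t)\to N+1\quad(t\to\infty), \tag{21}
$$

and the vacuum saturates the bound (18) with $E=0$, including its prefactor.

The mean delay follows by the Laplace transformation. Using $\lambda_k+N+2=(k+1)(N+2-k)$, one finds

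$$
\frac{\langle t_*\rangle_{vac}}{\tau_R}=\sum_{n=0}^N\prod_{k=1}^n\frac{\lambda_k}{\lambda_k+N}\ge\sum_{n=0}^N\frac{N+1-n}{(n+1)(N+1)}\ge\sum_{k=1}^{N+1}\frac1k-1 .
$$

The harmonic sum exceeds $\ln(N+1)+0.577$. Comparison with Eq. (19) shows that, for every $N$ and every state with $E=0$,

$$
\langle t_*\rangle<\langle t_*\rangle_{vac}+1.43\,\tau_R . \tag{22}
$$

This limits the regulation proposed in Ref. 4. No field uncorrelated with the atoms, however squeezed, adds more than a constant to $\ln N$. The longer delay found in Ref. 7 agrees with this. The coupling there is $L\propto S^x-i\zeta S^y$, which reduces the coefficient $\gamma$ in Eq. (6) by the same factor $\zeta$ by which the delay grows.

Two simple estimates will be needed. Since $\lambda_{n+1}\le N(n+1)$, the moment $\bar n=\sum_nnp_n$ obeys $d\bar n/d\tau\le\bar n+1$, with or without the detector. Hence $\bar n\le e^\tau-1$. Without and with the detector, respectively, this gives

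$$
s_{vac}(t)\ge1-\frac{2e^\tau-2}{N},\qquad P_{vac}(t)\ge1-\frac{2e^\tau}{N}. \tag{23}
$$

In particular, for $\tau\le\ln(N/2)$ the inversion area of the vacuum run is at least $\tau_R(\tau-1)$. At $\tau=\ln(N/2)$, this reaches the bound (15) with $I=0$ up to a constant.

*Time-reversed burst.* Entangled extremal states are obtained by reversing the emission, the idea that also underlies superabsorption.$^{22}$ Suppose that a product state $\phi\otimes|\alpha\rangle$ produces the population difference $s_\phi(t)$. Fix $t_1>0$ and set

$$
\psi=U^\dagger(t_1)\,\big(\phi\otimes|\alpha'\rangle\big),\qquad
\alpha'(t)=\begin{cases}-\alpha(t_1-t),&t<t_1,\\ \alpha(t-t_1),&t>t_1.\end{cases} \tag{24}
$$

For $t<t_1$, one has $U(t)\psi=U^\dagger(t_1,t)(\phi\otimes|\alpha'\rangle)$. By fact (iii), the atoms are then in the state that the original run has at the time $t_1-t$. After $t_1$ they repeat the original run. Thus

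$$
s(t)=s_\phi(|t-t_1|). \tag{25}
$$

Take $\phi=|0\rangle$, $\alpha=0$, and $\tau_1\le\ln(N/2)$. The state $\psi$ is pure, so $I$ equals the entropy of the atoms. At a given $\bar n$, this entropy is at most that of the geometric distribution, which does not exceed $\ln(\bar n+1)+1$. Hence $I\le I_0\equiv\tau_1+1$. By Eqs. (23) and (25), at $\tau=\tau_1+\ln(N/2)$,

$$
\int_0^ts(t')\,dt'\ge\tau_R\Big[\ln\frac N2+I_0-3\Big]. \tag{26}
$$

So for every entanglement budget $I_0$ between $1$ and $1+\ln(N/2)$, the bound (15) is attained to within $(3+\ln3)\tau_R$. Up to this constant, each ebit buys the time $\tau_R\ln2$.

For the run with the detector, take instead

$$
\psi=Q^{-1/2}(t_1)\,V^\dagger(t_1)\,|0,{\rm vac}\rangle .
$$

The tilt is Hermitian, so fact (iii) holds for $V$ too. It shows that $\psi$ is normalized. The amplitude of $|0,{\rm vac}\rangle$ in $V(t_1)\psi$ is then $Q^{1/2}(t_1)$. The number of photons minus $\hat n$ is conserved, so this is the only component with no photons in the interval $[0,t_1]$. The later evolution does not touch that interval, and this component stays orthogonal to the rest. Therefore

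$$
P(t_1+t)\ge P_{vac}(t_1)\,P_{vac}(t). \tag{27}
$$

For $t=t_1\to\infty$, Eq. (21) shows that these states attain the prefactor $(N+1)^2$ in Eq. (18). For $t=t_1=\tau_R\ln(\varepsilon N)$, with $1/N<\varepsilon<1/2$, Eq. (23) shows that the burst comes later than

$$
2\tau_R\ln(\varepsilon N)
$$

with probability at least $(1-2\varepsilon)^2$. For any separable state, the same probability is at most $(N+1)/(\varepsilon N)^2$.

*Partial inversion.* Fix $0<s_0<1$, and let $t_{max}$ be the supremum of the times during which $s(t)\ge s_0$ can be maintained from $t=0$. Equation (15) bounds it by $\tau_R\ln(N+1)/s_0$ for separable states, and by twice this value in general. Both limits can be reached with the help of a coherent drive.

Choose $h\in(0,1)$ and $u_0=\sqrt{1-h^2}$. The constant input $\alpha=-\sqrt\gamma Nu_0/4$ turns Eq. (4) into a Lindblad equation with the single operator $\sqrt\gamma J$, where $J=S^--Nu_0/2$. Its Heisenberg generator is

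$$
\mathcal L^\dagger X=\frac\gamma2\big(J^\dagger[X,J]+[J^\dagger,X]J\big). \tag{28}
$$

Following the coherent-state method,$^{23}$ let $\Lambda(\mathbf x)=[(1+\mathbf x\cdot\boldsymbol\sigma)/2]^{\otimes N}$, with $|\mathbf x|=1$. To a smooth function $f$ on the sphere assign the operator $T_f=(N+1)\int f\Lambda\,d\mathbf x/4\pi$. Its average $\overline f\equiv\langle T_f\rangle$ is the mean of $f$ over the Husimi distribution, which is a true probability density. The algebra of Pauli matrices and the Leibniz rule give

$$
S^a\Lambda=\Big(\frac N2x_a+D_a\Big)\Lambda,\qquad D_a=\frac12(\mathbf e_a-x_a\mathbf x+i\,\mathbf e_a\times\mathbf x)\cdot\nabla ,
$$

and the same relation for $\Lambda S^a$ with $D_a^*$.

Each term of Eq. (28) contains one commutator and one multiplication. The commutator acts on $f$ as a rotation field. The multiplication acts as $N$ times a smooth function, plus a first-order operator independent of $N$. Therefore, exactly,

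$$
\frac{d\overline f}{d\tau}=\overline{\mathbf v\cdot\nabla f}+\frac1N\,\overline{\mathcal Bf}, \tag{29}
$$

where the vector field $\mathbf v$ and the second-order operator $\mathcal B$ are smooth and independent of $N$.

The field $\mathbf v$ is identified by taking $f=x_a$, for which $T_f=2S^a/(N+2)$. With $u=x_1-ix_2$, its flow is

$$
u'=\tfrac12x_3(u-u_0),\qquad x_3'=-\tfrac12{\rm Re}\,[u^*(u-u_0)] .
$$

In the stereographic variable $\eta=u/(1+x_3)$, this reads

$$
\eta'=-\frac{u_0}{4}(\eta-\eta_+)(\eta-\eta_-),\qquad\eta_\pm=\frac{u_0}{1\pm h}.
$$

The ratio $w=(\eta-\eta_+)/(\eta-\eta_-)$ obeys $w'=hw/2$. So the function $f=|w|^2/(1+|w|^2)$, which is smooth on the sphere, satisfies

$$
\mathbf v\cdot\nabla f=hf(1-f)\le hf .
$$

It vanishes only at $\mathbf x_0=(u_0,0,h)$, and lies between two positive multiples of $|\mathbf x-\mathbf x_0|^2$. In what follows, the constants $C$ are independent of $N$ and uniform for $h$ in compact subsets of $(0,1)$.

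Let the atoms start in the state $\Lambda(\mathbf x_0)$. Its Husimi mean of $|\mathbf x-\mathbf x_0|^2$ is $4/(N+2)$, so $\overline f(0)\le C/N$. Equation (29) gives $d\overline f/d\tau\le h\overline f+C/N$, whence $\overline f\le Ce^{h\tau}/N$. Since $s=(1+2/N)\,\overline{x_3}$, it follows that

$$
|s(t)-h|\le C\,\big(e^{h\tau}/N\big)^{1/2}.
$$

With $h=s_0+1/\ln N$, the inequality $s\ge s_0$ holds as long as $h\tau\le\ln N-2\ln\ln N-C$. The construction (24) doubles this time. Combining this with Eq. (15), one obtains, for $N\to\infty$,

$$
t_{max}=\frac{\tau_R}{s_0}\times\begin{cases}\ln N+O(\ln\ln N),&\text{separable states},\\ 2\ln N+O(\ln\ln N),&\text{all states}.\end{cases} \tag{30}
$$

## 7. Influence of Local Relaxation

Let each atom also relax independently. Its transverse components decay at the rate $\gamma_2$, and its population difference relaxes at the rate $\gamma_1\le2\gamma_2$ toward any value in $[-1,1]$. This includes incoherent pumping. The atoms now leave the symmetric subspace, and a suitable reference state is the de Finetti mixture used in the postselection technique,$^{24}$

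$$
\Omega=\frac3{4\pi}\int_{|\mathbf r|\le1}\Big(\frac{1+\mathbf r\cdot\boldsymbol\sigma}{2}\Big)^{\otimes N}d\mathbf r . \tag{31}
$$

It is invariant under collective rotations, and hence commutes with $\mathbf S$.

During a time $t$, relaxation maps the Bloch ball affinely into itself, with the Jacobian $e^{-\mu t}$, where $\mu=\gamma_1+2\gamma_2$. A change of variables shows that $e^{t\mathcal M}\Omega$ equals $e^{\mu t}$ times the integral (31) restricted to the image of the ball. The integrand is positive, so $e^{t\mathcal M}\Omega\le e^{\mu t}\Omega$. Differentiation at $t=0$ gives condition (9).

The symmetric subspace is the only multiplet of spin $N/2$, so it is an eigenspace of $\Omega$. The eigenvalue is

$$
c=\langle0|\Omega|0\rangle=\frac34\int_{-1}^1(1-x^2)\Big(\frac{1+x}2\Big)^Ndx=\frac6{(N+2)(N+3)} .
$$

For a symmetric initial state of the atoms, Eq. (14) therefore yields

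$$
N\gamma\int_0^ts(t')\,dt'\le(\gamma_1+2\gamma_2)\,t+\ln\frac{(N+2)(N+3)}6+I . \tag{32}
$$

This is an exact restriction on the collective width of Ref. 4, which in the present notation is $\Gamma=\gamma_2-N\gamma s/2$. The integrated amplification $-2\int_0^t\Gamma\,dt'$ cannot exceed $\gamma_1t$ by more than the last two terms of Eq. (32). At long times, the mean inversion is at most $(\gamma_1+2\gamma_2)/(N\gamma)$ for every state of light.

If $\rho$ is also separable, it is a mixture of product states, each bounded by $c^{-1}\Omega\otimes\sigma$. Equations (11) and (17) then give

$$
P(t)\le\frac{(N+2)(N+3)}6\,e^{-(N\gamma-\gamma_1-2\gamma_2)t}. \tag{33}
$$

Equations (32) and (33) are not claimed to be optimal. For $\gamma_1=\gamma_2=0$, they contain $2\ln N$ where Eqs. (15) and (18) contain $\ln N$.

## 8. Conclusion

The gain identity makes it possible to bound the influence of an arbitrary quantum state on collective emission without solving the dynamics for that state. A field uncorrelated with the atoms can increase the mean superradiant delay by less than $1.43\,\tau_R$. A larger increase requires entanglement between the atoms and their surroundings. Each ebit of coherent information adds $\tau_R\ln2$ to the admissible inversion area, until that area has doubled. Time-reversed bursts realize this limit.

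The results assume a broadband coupling and no feedback. The logarithmic bounds also require all atoms to be coupled equally, while for other geometries only the weaker bound (16) has been shown. The best constants in the presence of local relaxation remain to be found. It is also left open whether the ordinary vacuum maximizes $P(t)$ among separable states at every finite time, as it does asymptotically.
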